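\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\bc}{\boldsymbol{c}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title[CM relations via supersingular reduction]{CM relations in elliptic families via supersingular reduction}
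\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Barroero's theorem that linearly independent points of the Legendre curve over $\overline{\Q(\lambda)}$ become dependent over the endomorphism ring in only finitely many fibers with complex multiplication. A relation in a fiber of discriminant $D$ forces the class number $h(D)$ to be at most a constant times $p$, for every prime $p$ with $(D/p)=-1$ outside a fixed finite set. We obtain this by counting the zeros of one power series in each supersingular residue disc, and it is impossible for large $|D|$. The proof needs no o-minimality, no height estimates and no transcendence theory.
\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{legendre}
y^2=x(x-1)(x-\lambda)
\end{equation}
defines the Legendre family $E_\lambda$ over $S=\mathbb{A}^1\setminus\{0,1\}$. Write $E_\lambda^n$ for its $n$-th fibered power over $S$. An irreducible curve $\cC\subseteq E_\lambda^n$ dominating $S$ gives, through the $n$ projections, points $P_1,\dots,P_n$ of \eqref{legendre} over the function field of $\cC$.

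Suppose that these points are linearly independent over $\Z$ and that $\cC$ is defined over $\Qbar$. Barroero and Capuano \cite{BC} showed that two independent integer relations among the $P_i$ can then appear at only finitely many points of $\cC$. Barroero went on to prove that a single relation is just as rare among the fibers with complex multiplication (CM).

\begin{theorem}[{\cite[Theorem 1.1]{Bar}}]\label{mainthm}
Let $\cC\subseteq E_\lambda^n$ be an irreducible curve over $\Qbar$ which dominates $S$, and assume that $P_1,\dots,P_n$ are linearly independent over $\Z$. Then only finitely many $\bc\in\cC(\C)$ have the following property: $E_{\lambda(\bc)}$ has complex multiplication and
\begin{equation}\label{relation}
a_1P_1(\bc)+\dots+a_nP_n(\bc)=O
\end{equation}
for some $a_1,\dots,a_n\in\End(E_{\lambda(\bc)})$, not all zero.
\end{theorem}

The purpose of this article is to give a simpler proof of this theorem.

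The case $n=1$ is due to Andr\'e, in unpublished notes, and to Pila \cite{Pila}. The proof of the general case in \cite{Bar} follows the Pila--Zannier strategy. It combines the definability of the Weierstrass function (Peterzil--Starchenko), a counting theorem for definable sets (Habegger--Pila) and the algebraic independence of elliptic logarithms (Bertrand). It also has to bound the $a_i$, and does so with Masser's estimates for relations and for small heights and David's estimate for torsion. Ferrigno \cite{Fer} has extended the theorem to abelian schemes by the same strategy. There is also a recent preprint \cite{OAI} on the Zilber--Pink conjecture for mixed Shimura varieties, of which Theorem \ref{mainthm} is a special case. We have not examined it and do not use it.

Our argument never bounds the $a_i$. Let $D$ be the discriminant of $\End(E_{\lambda(\bc)})$ and $h(D)$ its class number, and take a prime $p$ with $(D/p)=-1$. The $p$-adic elliptic logarithm has no periods, so \eqref{relation} gives a homogeneous equation
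\[
a_1\log_pP_1(\bc)+\dots+a_n\log_pP_n(\bc)=0,
\]
whose coefficients may be rescaled at will. The same equation holds at $\gg h(D)$ conjugates of $\bc$. All of them have supersingular reduction, so they lie in $\ll p$ residue discs. On each disc the left-hand side is a power series. The Picard--Fuchs operator turns this series into a linear combination of $n$ fixed independent algebraic functions, and such a combination vanishes to bounded order modulo $p$. It follows that each disc contains a bounded number of the conjugates, and so
\[
h(D)\ll p.
\]
But $p$ can be chosen $\ll|D|^{1/2-\eta}$ for a fixed $\eta>0$, and Siegel's lower bound for $h(D)$ then bounds $|D|$.

The theory of complex multiplication and Siegel's bound are needed in \cite{Bar} as well. Beyond these and standard facts about curves and primes, we use three textbook results: the Mordell--Weil theorem over function fields, Strassmann's theorem and the P\'olya--Vinogradov inequality.

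Several of the ideas come from earlier work. Bounding the zeros of a $p$-adic integral by reducing its derivative modulo $p$ is Coleman's form of Chabauty's method \cite{Col}. We replace the derivative by the second order operator used by Manin \cite{Man}. That operator serves to bound multiplicities of torsion values in Corvaja--Demeio--Masser--Zannier \cite{CDMZ} and Ulmer--Voloch \cite{UV}. The $p$-adic logarithms of sections of a family were studied, over a fixed $p$-adic field, by Lawrence--Zannier \cite{LZ} and by Dogra \cite{Dog}, who uses the Gauss--Manin connection. Other $p$-adic arguments have been applied to relations among CM points by Buium--Poonen \cite{BP}, and to curves in a fixed abelian variety by Dogra--Pandit \cite{DP}. Comparing a class number with a small auxiliary prime is an idea familiar from Edixhoven \cite{Edi}, whose prime is split. Our contribution is a count on the supersingular discs that is uniform in $p$ (Proposition \ref{mainest}), together with its use at a small inert prime.

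Section 2 of \cite{Bar} deduces from Theorem \ref{mainthm} and earlier results the Zilber--Pink conjecture for curves over $\Qbar$ in fibered powers of a non-isotrivial elliptic scheme, and answers a question of Bertrand. We do not repeat those deductions.

Constants implied by $\ll$ and $\gg$ may depend on $\cC$ and on any parameter shown as a subscript, unless we say that they are absolute.

\section{Preliminaries}

It is enough to prove the theorem after replacing $\cC$ by the normalization of its closure. So from now on $\cC$ is a smooth, affine, geometrically irreducible curve over a number field $k\subset\C$, the map $\lambda:\cC\to S$ is finite of degree $d$, and $P_1,\dots,P_n$ are $\Z$-independent sections of the pull-back $\cE\to\cC$ of the Legendre family. All of these are defined over $k$.

\subsection{The Manin map}

Write $\partial$, or a prime, for $d/d\lambda$, and let
\[
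L=4\lambda(1-\lambda)\partial^2+4(1-2\lambda)\partial-1.
\]
Regard $y$ for a moment as a function of two independent variables $x$ and $\lambda$. Direct differentiation gives
\[
L\Big(\frac1{2y}\Big)=\frac{\partial}{\partial x}\Big(\frac{y}{(x-\lambda)^2}\Big).
\]
Hence $L$ annihilates the periods of $dx/2y$, and $G(x,\lambda)=\int_\infty^x dx/2y$ satisfies
\begin{equation}\label{PF}
G_x=\frac1{2y},\qquad LG=\frac{y}{(x-\lambda)^2}\quad\text{($x$ held fixed).}
\end{equation}
Now let $Q=(x,y)$ be a non-torsion section of $\cE$. Locally it has the elliptic logarithm $z=G(x(\lambda),\lambda)$, and the chain rule gives
\[
z'=G_\lambda+\frac{x'}{2y},\qquad
z''=G_{\lambda\lambda}+\frac{x'}{4(x-\lambda)y}+\Big(\frac{x'}{2y}\Big)'.
\]
Therefore
\begin{equation}\label{manin}
Lz=\mu(Q),\quad\text{where}\quad
\mu(Q)=\frac{y}{(x-\lambda)^2}+\frac{\lambda(1-\lambda)x'}{(x-\lambda)y}+\Big(\frac{2\lambda(1-\lambda)x'}{y}\Big)'.
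\end{equation}
In particular $\mu(P_i)\in k(\cC)$. As $Nz$ is a logarithm of $NQ$, we have $\mu(NQ)=N\mu(Q)$ for all $N\geq1$.

The next lemma is a form of Manin's theorem of the kernel \cite{Man}. We include the standard monodromy proof.

\begin{lemma}\label{indep}
The functions $\mu(P_1),\dots,\mu(P_n)$ are linearly independent over $\C$.
\end{lemma}

\begin{proof}
On a small disc of $\cC(\C)$ with coordinate $\lambda$, choose logarithms $z_1,\dots,z_n$ of the $P_i$ and a basis $z_{n+1},z_{n+2}$ of the period lattice. The ratio of the periods is non-constant, so they form a basis of the kernel of $L$. A relation $\sum_{i\leq n}a_i\mu(P_i)=0$ with $(a_1,\dots,a_n)\neq0$ thus gives $\sum_{i\leq n+2}a_iz_i=0$ for suitable $a_{n+1},a_{n+2}\in\C$.

Continuation along a loop $\gamma$ in $\cC(\C)$ adds to each $z_i$ a period $r_i(\gamma)z_{n+1}+s_i(\gamma)z_{n+2}$, with $r_i(\gamma),s_i(\gamma)\in\Z$. So a combination $\sum_{i\leq n+2}b_iz_i$ is single-valued exactly when
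\[
\sum_ib_ir_i(\gamma)=\sum_ib_is_i(\gamma)=0\qquad\text{for all }\gamma.
\]
This linear system has integer coefficients and the complex solution $(a_i)$. It therefore has an integer solution with $(b_1,\dots,b_n)\neq0$, and the section $Q=\sum_{i\leq n}b_iP_i$ has a single-valued logarithm $z$.

For every $N\geq1$, the point with logarithm $z/N$ is a holomorphic section of the finite \'etale cover $[N]^{-1}(Q)\to\cC$, hence an algebraic one. So $Q$ is divisible by every $N$ in $E_\lambda(\C(\cC))$. This group is finitely generated, because the $j$-invariant is non-constant \cite[Theorem III.6.1]{Sil2}. Hence $Q=O$, which contradicts the independence of the $P_i$.
\end{proof}

\subsection{An integral model}

Choose a non-zero $u\in k[\cC]$ such that the derivation $\delta=u\partial$ preserves $k[\cC]$ and the functions $g_i=u^3\mu(P_i)$ lie in $k[\cC]$. Then
\begin{equation}\label{cleared}
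u^3L=4\lambda(1-\lambda)\big(u\delta^2-\delta(u)\delta\big)+4(1-2\lambda)u^2\delta-u^3.
\end{equation}

\begin{lemma}\label{model}
After enlarging $k$, there are positive integers $m,M$ and a smooth model $\fC=\Spec A$ of $\cC$ over $R=\cO_k[1/M]$, with geometrically irreducible fibers, such that:
\begin{enumerate}
\item $A$ is finite and flat of degree $d$ over $R[\lambda,1/(\lambda(1-\lambda))]$;
\item the $P_i$ extend to sections over $\fC$, the functions $u$ and $g_i$ lie in $A$, and $\delta A\subseteq A$;
\item on each geometric fiber of $\fC$, every non-trivial linear combination of the $g_i$ with constant coefficients vanishes to order at most $m$ at every point.
\end{enumerate}
\end{lemma}

\begin{proof}
On the smooth completion of $\cC$, take an effective divisor $\Delta$ of degree $m\geq1$ bounding the poles of all the $g_i$. By Lemma \ref{indep}, after enlarging $k$ there are $\bc_1,\dots,\bc_n\in\cC(k)$ with $\det(g_i(\bc_l))\neq0$.

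If $M$ is sufficiently divisible, the completion spreads out to a smooth projective curve over $R$ with geometrically irreducible fibers, $\lambda$ to a finite flat map to $\mathbb{P}^1_R$, and $\Delta$ to a relative divisor bounding the poles of the $g_i$. Let $\fC$ be the preimage of $\mathbb{P}^1_R\setminus\{0,1,\infty\}$. This gives (1). By inverting finitely many more primes we obtain (2), and we make the $\bc_l$ integral and the determinant a unit. A combination as in (3) is then a non-zero function with at most $m$ poles, and so with at most $m$ zeros, counted with multiplicity.
\end{proof}

Put $e=6d$, the degree of the $j$-invariant as a function on $\cC$. We enlarge $M$ so that every prime $p\nmid M$ is unramified in $k$ and satisfies
\begin{equation}\label{plarge}
p>m+2+e.
\end{equation}

\subsection{Complex multiplication}

Let $E$ be a fiber of \eqref{legendre} with CM by the order of discriminant $D<0$, which need not be maximal. Put $K=\Q(\sqrt D)$. We identify an endomorphism with the number $a\in K$ by which it multiplies $dx/2y$. If $\sigma\in\Gal(\Qbar/K)$, then $\sigma$ carries the endomorphism $a$ of $E$ to the endomorphism $a$ of $E^\sigma$. We need the following classical facts.

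\begin{enumerate}
\item[(CM1)] There are $h(D)$ possible values of $j(E)$, and they are algebraic integers. The field $K(j(E))$ has degree $h(D)$ over $K$, and it is unramified over $\Q$ at the primes not dividing $D$ \cite[\S\S9--11]{Cox}.
\item[(CM2)] If $(D/p)=-1$, then $E$ has supersingular reduction at every place above $p$ (Deuring; \cite[Chapter 13, Theorem 12]{Lang}).
\item[(CM3)] In odd characteristic $p$, the curve \eqref{legendre} is supersingular for at most $(p-1)/2$ values of $\lambda$, and a supersingular curve has no point of order $p$ \cite[Theorems V.3.1 and V.4.1]{Sil1}.
\item[(CM4)] For every $\epsilon>0$ we have $h(D)\gg_\epsilon|D|^{1/2-\epsilon}$ (Siegel; \cite[Chapter 21]{Dav}, with \cite[Theorem 7.24]{Cox} for non-maximal orders).
\end{enumerate}

\subsection{Small inert primes}

Much stronger forms of the next lemma are known; see Pollack \cite{Pol}. Any exponent below $1/2$ will do for us, and Vinogradov's classical argument provides one.

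\begin{lemma}\label{inert}
There is an absolute constant $\eta>0$ such that, for every negative discriminant $D$ with $|D|$ large enough, some prime $p\leq(M|D|)^{1/2-\eta}$ satisfies $p\nmid M$ and $(D/p)=-1$.
\end{lemma}

\begin{proof}
Let $\chi$ be the character modulo $q=M|D|$ induced by $(D/\cdot)$. It is odd, hence non-principal. Put $\rho=\varphi(q)/q$. Both $1/\rho$ and the number $\tau(q)$ of divisors of $q$ are $q^{o(1)}$. For a fixed $0<\eta<1/4$, set
\[
X=q^{1/2+\eta},\qquad Y=q^{1/2-\eta},\qquad Z=X/Y=q^{2\eta}.
\]
There are $\rho X+O(\tau(q))$ positive integers $a\leq X$ prime to $q$, while $\sum_{a\leq X}\chi(a)=O(\sqrt q\log q)$ by the P\'olya--Vinogradov inequality \cite[Chapter 23]{Dav}. So for large $q$ the number $T$ of $a\leq X$ with $\chi(a)=-1$ is at least $\rho X/3$.

Suppose that no prime $p\leq Y$ has $\chi(p)=-1$. Then each such $a$ is a product $b\ell$, where $\ell>Y$ is prime and $b<Z$ is prime to $q$. At most $1/(2\eta)$ prime factors of $q$ exceed $Z$, so $\prod_{\ell\mid q,\,\ell\leq Z}(1-1/\ell)\leq2\rho$ for large $q$. The estimates of Chebyshev and Mertens now give
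\[
T\leq\sum_{\substack{b<Z\\(b,q)=1}}\pi\Big(\frac Xb\Big)
\ll\frac{X}{\log Y}\prod_{\substack{\ell\leq Z\\ \ell\nmid q}}\Big(1-\frac1\ell\Big)^{-1}
\ll\rho X\,\frac{\log Z}{\log Y}\ll\eta\rho X,
\]
with absolute implied constants. This contradicts $T\geq\rho X/3$ if $\eta$ is small enough.
\end{proof}

\section{Logarithms and power series over $\C_p$}

Fix a prime $p\nmid M$ and an embedding $\Qbar\hookrightarrow\C_p$, and normalize the valuation by $v(p)=1$. Let $F\subset\C_p$ be the completion of the maximal unramified extension of $\Q_p$, and let $W$ be its ring of integers. Then $W/pW=\Fbar$ and $R\subset W$.

As a formal parameter at the origin of \eqref{legendre} we use $s$, where
\[
x=s^{-2},\qquad y=-s^{-3}\sqrt{(1-s^2)(1-\lambda s^2)}.
\]
It is related to the usual parameter $-x/y=s+\cdots$ by an invertible power series over $\Z[1/2,\lambda]$. The expansion of $G$ at the origin is the formal logarithm
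\begin{equation}\label{formal}
\widehat G(s,\lambda)=\int_0^s\frac{dw}{\sqrt{(1-w^2)(1-\lambda w^2)}}
=\sum_{\nu\geq1}b_\nu(\lambda)\frac{s^\nu}{\nu},\qquad b_\nu\in\Z[1/2,\lambda].
\end{equation}
Holding $x$ fixed is the same as holding $s$ fixed, and the identities \eqref{PF} hold for $\widehat G$ as identities of Laurent series in $s$ over $\Q[\lambda]$.

Suppose that $\lambda_0\in\C_p$ and $1-\lambda_0$ both have valuation zero. Every $Q\in E_{\lambda_0}(\C_p)$ has a multiple $NQ$, with $N\geq1$, that reduces to the origin. The formula
\[
\log_pQ=N^{-1}\widehat G\big(s(NQ),\lambda_0\big)
\]
defines a homomorphism $E_{\lambda_0}(\C_p)\to\C_p$; see \cite[Chapter IV and \S VII.2]{Sil1}. For an endomorphism $a$ we have
\begin{equation}\label{linear}
\log_p(aQ)=a\log_pQ.
\end{equation}
Indeed, this holds near the origin because $a$ multiplies $dx/2y$ by $a$, and every point has positive multiples arbitrarily near the origin.

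We count zeros with Strassmann's theorem \cite[Chapter 4, \S4]{Cas}. After a rescaling of the variable it reads as follows.

\begin{proposition}[Strassmann]\label{strassmann}
Let $f=\sum_r\alpha_rt^r\in\C_p[[t]]$ be non-zero, and let $\theta\in\Q$ be such that $v(\alpha_r)+r\theta\to\infty$. The number of zeros of $f$ with $v(t)\geq\theta$ is at most the largest $r$ for which $v(\alpha_r)+r\theta$ is minimal.
\end{proposition}

\section{The main estimate}

We keep the prime $p\nmid M$. Let $\Sigma_p$ be the set of points $\bc\in\fC(\cO_{\C_p})$ such that $[F(\bc):F]\leq e$ and $E_{\lambda(\bc)}$ has supersingular reduction.

\begin{proposition}\label{mainest}
For every $(a_1,\dots,a_n)\in F^n\setminus\{0\}$, the equation
\begin{equation}\label{logrel}
a_1\log_pP_1(\bc)+\dots+a_n\log_pP_n(\bc)=0
\end{equation}
has at most $d(m+2)(p-1)/2$ solutions $\bc\in\Sigma_p$.
\end{proposition}

Fix a point $\xi\in\fC(\Fbar)$ with supersingular fiber. Its residue disc is the set of points of $\fC(\cO_{\C_p})$ that reduce to $\xi$. By smoothness, the completed local ring of $\fC_W$ at $\xi$ has the form $W[[t]]$, and $t$ maps the residue disc bijectively onto $\{v(t)>0\}$. We view $A$ inside $W[[t]]$, and we let $\partial=(d\lambda/dt)^{-1}d/dt$ act on $F((t))$.

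The derivation $\delta$ of $A$ extends to $W[[t]]$ as $\delta(t)\,d/dt$. So \eqref{cleared} gives
\begin{equation}\label{integral}
u^3L=\beta_2\frac{d^2}{dt^2}+\beta_1\frac{d}{dt}+\beta_0,\qquad\beta_0,\beta_1,\beta_2\in W[[t]].
\end{equation}
We shall not need $\beta_2$ to be a unit, so $\lambda$ may ramify and $u$ may vanish in the disc.

\begin{lemma}\label{series}
For each $i$ there is a series $f_i\in F[[t]]$, convergent for $v(t)>0$, such that:
\begin{enumerate}
\item $f_i(t(\bc))=\log_pP_i(\bc)$ for every $\bc$ in the residue disc of $\xi$;
\item the coefficient of $t^r$ in $f_i$ has valuation at least $-\lfloor r/p\rfloor$;
\item $u^3Lf_i=g_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $P_i(\xi)$ is defined over a finite field, so it has finite order $N$. By (CM3) we have $p\nmid N$. The section $NP_i$ reduces to the origin at $\xi$, so over $W[[t]]$ it is a point of the formal group, with a parameter $s_i$ in the maximal ideal $(p,t)$. As $P_i$ is not torsion, $s_i\neq0$. Put
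\[
f_i=N^{-1}\widehat G\big(s_i(t),\lambda(t)\big)=N^{-1}\sum_{\nu\geq1}b_\nu(\lambda(t))\frac{s_i(t)^\nu}{\nu}.
\]
Since $v(s_i(t))\geq\min\{1,v(t)\}$, this sum converges uniformly on each disc $v(t)\geq\theta>0$ and may be differentiated termwise. Property (1) is the definition of $\log_p$.

The product $b_\nu(\lambda)s_i^\nu$ lies in $(p,t)^\nu$, so its coefficient of $t^r$ has valuation at least $\max\{\nu-r,0\}$. On the other hand,
\[
v(N\nu)=v(\nu)\leq\lfloor\nu/p\rfloor\leq\lfloor r/p\rfloor+\max\{\nu-r,0\}.
\]
This proves (2).

Finally, \eqref{manin} was derived from \eqref{PF} by the chain rule alone. The same calculation in $F((t))$, with $\widehat G$ in place of $G$ and $x=s_i^{-2}$, gives $Lf_i=N^{-1}\mu(NP_i)=\mu(P_i)$. This is (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{mainest}]
By (CM3) and Lemma \ref{model}(1), there are at most $d(p-1)/2$ choices of $\xi$. It is enough to show that the residue disc of each contains at most $m+2$ solutions.

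After multiplying by a power of $p$, we may assume that the $a_i$ lie in $W$ and are not all divisible by $p$. Write
\[
f=\sum_ia_if_i=\sum_{r\geq0}\alpha_rt^r.
\]
By Lemma \ref{series} we have $v(\alpha_r)\geq-\lfloor r/p\rfloor$ and $u^3Lf=\sum_ia_ig_i$.

By Lemma \ref{model}(3), one of the coefficients of $1,t,\dots,t^m$ in $\sum_ia_ig_i$ is a unit. By \eqref{integral}, these coefficients are $W$-linear combinations of $\alpha_0,\dots,\alpha_{m+2}$. Hence $v(\alpha_r)\leq0$ for some $r\leq m+2$. In particular $f\neq0$ and
\[
\min_r\Big(v(\alpha_r)+\frac re\Big)\leq\frac{m+2}{e}.
\]
This minimum is not attained at any $r>m+2$. If $r<p$, that is because $v(\alpha_r)\geq0$. If $r\geq p$, then \eqref{plarge} gives
\[
v(\alpha_r)+\frac re\geq r\Big(\frac1e-\frac1p\Big)\geq\frac{p-e}{e}>\frac{m+2}{e},
\]
and the first inequality also shows that $v(\alpha_r)+r/e\to\infty$. By Proposition \ref{strassmann}, $f$ has at most $m+2$ zeros with $v(t)\geq1/e$.

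If $\bc\in\Sigma_p$ lies in the disc, then $t(\bc)$ has positive valuation and degree at most $e$ over $F$. Since $v(F^\times)=\Z$, we get $v(t(\bc))\geq1/e$. By Lemma \ref{series}(1), distinct solutions of \eqref{logrel} in $\Sigma_p$ reducing to $\xi$ give distinct zeros of $f$ in that range.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Let $\bc\in\cC(\C)$ have a CM fiber, of discriminant $D$, and satisfy \eqref{relation}. By (CM1) the point $\bc$ is algebraic. Put $K=\Q(\sqrt D)$ and regard the $a_i$ as elements of $K$. Let $\Omega$ be the orbit of $\bc$ under $\Gal(\Qbar/kK)$. Every point of $\Omega$ has a CM fiber of discriminant $D$ and satisfies \eqref{relation} with the same $a_i$. By (CM1),
\[
|\Omega|\geq[kK(j(E_{\lambda(\bc)})):kK]\geq\frac{h(D)}{[k:\Q]}.
\]

Let $p\nmid M$ be any prime with $(D/p)=-1$, and embed $\Qbar$ in $\C_p$. We claim that $\Omega\subseteq\Sigma_p$. By (CM1) we have $K\subset F$, and the $j$-invariant at any point of $\Omega$ lies in $W$. The function $j$ on $\cC$ has degree $e$ and is defined over $k\subset F$, so the point has degree at most $e$ over $F$. As $p$ is odd, the equation
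\[
256\big(1-\lambda(1-\lambda)\big)^3=j\,\lambda^2(1-\lambda)^2
\]
shows that $\lambda$ and $1-\lambda$ are $p$-adic units there. So the point lies in $\fC(\cO_{\C_p})$ by Lemma \ref{model}(1). Its fiber has supersingular reduction by (CM2), and the claim follows.

By \eqref{linear}, every point of $\Omega$ solves \eqref{logrel}. Proposition \ref{mainest} therefore gives
\begin{equation}\label{key}
h(D)\leq\kappa p,\qquad\text{where }\kappa=\tfrac12\,d\,(m+2)\,[k:\Q].
\end{equation}

If $|D|$ is large, we can take $p$ from Lemma \ref{inert}. Then (CM4) and \eqref{key} give
\[
|D|^{1/2-\eta/2}\ll h(D)\ll p\ll|D|^{1/2-\eta}.
\]
So $|D|$ is bounded in terms of $\cC$. Each $D$ accounts for at most $e\,h(D)$ points of $\cC$, and the theorem is proved. \qed

\end{document}
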